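\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcounter{all}
\newtheorem{theorem}[all]{Theorem}
\newtheorem{lemma}[all]{Lemma}

\def\Rnonneg{\mathbb{R}^{\geq0}}
\def\calC{\mathcal C}
\def\sd{\mathbin{\triangle}}

\title{Windable functions need not have matchings circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A weight-function on a finite set $J$ is a map $F$ from the subsets of $J$
to $\Rnonneg$. Its arity is $|J|$. We write $F(ij)$ for $F(\{i,j\})$, and so
on. Call $F$ \emph{windable} if one can choose numbers $B(X,Y,M)\geq 0$,
indexed by sets $X,Y\subseteq J$ and partitions $M$ of $X\sd Y$ into pairs
and singletons, so that
\begin{align}
F(X)F(Y)&=\sum_M B(X,Y,M),\label{w1}\\
B(X,Y,M)&=B(X\sd S,Y\sd S,M)\quad\text{for all }S\in M.\label{w2}
\end{align}

A \emph{matchings circuit} is a finite graph with external edges indexed by
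$J$, each having one end in the graph. Every edge has a non-negative real
weight and every vertex has a non-negative real fugacity. The weight of a
matching is the product of the weights of its edges and the fugacities of the
vertices it misses. We say that $F$ has this circuit if, for every $X$, the
matchings whose set of external edges is $X$ have total weight $F(X)$. Call
$F$ \emph{approximable} if it is a pointwise limit of functions that have
matchings circuits.

McQuillan \cite{winding} introduced windability and matchings circuits, with
rational weights. He showed that Holant problems whose constraints have
matchings circuits reduce to counting perfect matchings, for which an FPRAS
has now been announced \cite{pm}. He also showed that every function with a
matchings circuit is windable. He asked whether the converse holds, and
proved it for arity three. Cai and Liu \cite{cailiu} characterised the
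circuits of arity four in which all fugacities are zero.

We prove that the converse is false. There is a windable function of arity
five with no matchings circuit (Theorem~\ref{five}), and one of arity seven
that is not even approximable (Theorem~\ref{seven}).

A second necessary condition for a non-zero $F$ to have a circuit follows
from the theorem of Heilmann and Lieb \cite{hl}. This is the \emph{half-plane
property}: $\sum_X F(X)\prod_{i\in X}z_i\neq0$ whenever all $z_i$ have
positive real part. Adding it does not rescue the converse. Our function of
arity five has this property, and so does a windable function of arity eleven
that is not approximable (Theorem~\ref{eleven}). Finally, no condition on the
pinnings of bounded arity can close the gap (Theorem~\ref{local}). We do not
decide the original question at arity four, or approximability at arities
four to six.

The exchange argument in Lemma~\ref{switch} is the one behind windability
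\cite{winding}, and the resulting sum over paths is a relative of the
Christoffel--Darboux identity for matching polynomials \cite{hl}. Quadratic
inequalities were used to exclude limits of gadgets in \cite{lsmnote}. The
inequalities \eqref{ptolemy} below also hold for mixed areas of plane convex
bodies; Averkov and Soprunov \cite{as} showed that they are insufficient in
that setting for eight or more bodies.

\section{Constraints satisfied by perfect matchings}

In this section we count perfect matchings only. Fugacities and external
edges are dealt with in Section 3.

Let $G$ be a finite graph with positive edge weights. For a set of edges $N$
let $w(N)$ be the product of their weights. For a set of vertices $S$ let
$Z(S)$ be the sum of $w(N)$ over the perfect matchings $N$ of $G-S$. Let $T$
be a set of vertices of degree one, called terminals. The restriction of $Z$
to the subsets of $T$ will be called a \emph{matching function}.

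Let $H$ be any weight-function on $T$, and fix distinct $p,q\in T$. Define a
symmetric matrix $D_H$, indexed by $T\setminus\{p,q\}$, by
\begin{align*}
D_H(j,j)&=2H(pj)H(qj),\\
D_H(j,k)&=H(pj)H(qk)+H(pk)H(qj)-H(pq)H(jk)\qquad(j\neq k).
\end{align*}
For $j,k\in T\setminus\{p,q\}$ define
\[ K(j,k)=\sum_P w(P)\,Z(V(P)\cup\{j\})\,Z(V(P)\cup\{k\}), \]
where $P$ ranges over the paths from $p$ to $q$ in $G$ with an even number of
edges. Such a path contains no terminal other than $p$ and $q$.

\begin{lemma}\label{switch}
We have $D_Z(j,j)=2K(j,j)$, and for $j\neq k$,
\[ |D_Z(j,k)-2K(j,k)|\leq Z(\emptyset)Z(pqjk). \]
\end{lemma}
\begin{proof}
For $S,S'\subseteq T$, the product $Z(S)Z(S')$ is the sum of $w(N)w(N')$ over
perfect matchings $N$ of $G-S$ and $N'$ of $G-S'$. The set $N\sd N'$ consists
of disjoint alternating cycles and paths, and the paths pair up the elements
of $S\sd S'$. Exchanging $N$ and $N'$ along the path with ends $s,t$ is
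reversible, preserves the weight and the pairing, and replaces $S,S'$ by
$S\sd\{s,t\},S'\sd\{s,t\}$.

Take $S=\{p,j\}$ and $S'=\{q,k\}$, allowing $j=k$. Suppose that a path $P$ of
$N\sd N'$ joins $p$ to $q$. Its first edge is in $N'$ and its last is in $N$,
so it has even length. The path determines both matchings on $V(P)$. What
remains is an arbitrary perfect matching of $G-V(P)-j$ and an arbitrary
perfect matching of $G-V(P)-k$. So the pairs $(N,N')$ that join $p$ to $q$
have total weight $K(j,k)$. When $j=k$ every pair does so, which proves the
first claim.

Now let $j\neq k$. Put $U=\{p,q,j,k\}$ and
\[ S_0=\emptyset,\quad S_1=\{p,q\},\quad S_2=\{p,j\},\quad S_3=\{p,k\}. \]
Let $A_r=Z(S_r)Z(U\setminus S_r)$. For $1\leq t\leq3$ let $A_{r,t}$ be the
contribution to $A_r$ from the pairing $\{S_t,U\setminus S_t\}$. Exchanging
along a path gives
\begin{align*}
A_{0,1}&=A_{1,1}, & A_{0,2}&=A_{2,2}, & A_{0,3}&=A_{3,3},\\
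A_{2,1}&=A_{3,1}, & A_{1,2}&=A_{3,2}, & A_{1,3}&=A_{2,3}.
\end{align*}
Hence $A_2+A_3-A_0-A_1=2A_{2,1}-2A_{0,1}$. Since $A_{2,1}=K(j,k)$, we get
\[ D_Z(j,k)-2K(j,k)=A_0-2A_{0,1}\in[-A_0,A_0].\qedhere \]
\end{proof}

A real symmetric matrix $C$ is copositive if $x^{\mathsf T}Cx\geq0$ for all
non-negative vectors $x$. Let $\calC$ be the set of weight-functions $H$, on
any finite set $T$, that satisfy
\begin{equation}\label{copos}
\sum_{j,k}C_{jk}D_H(j,k)+H(\emptyset)\sum_{j\neq k}|C_{jk}|H(pqjk)\geq0
\end{equation}
for all distinct $p,q\in T$ and all copositive $C$ indexed by
$T\setminus\{p,q\}$.

\begin{lemma}\label{inC}
$\calC$ contains all limits of matching functions.
\end{lemma}
\begin{proof}
The matrix $K$ is a non-negative combination of matrices $xx^{\mathsf T}$
with $x$ non-negative. So $\sum_{j,k}C_{jk}K(j,k)\geq0$, and
Lemma~\ref{switch} gives \eqref{copos} for $H=Z$. The left side of
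\eqref{copos} is continuous in $H$.
\end{proof}

We next derive a constraint of a different kind, which needs only six
terminals. For a $3\times3$ matrix $X=(x_{ij})$, let $X^*_{ij}$ be the
permanent of the matrix left after deleting row $i$ and column $j$.

\begin{lemma}\label{rankone}
If $X$ has positive entries and $X^*$ has rank one, then
$x_{11}x_{22}=x_{12}x_{21}$.
\end{lemma}
\begin{proof}
For a permutation $\sigma$ put $y_\sigma=\prod_i x_{i\sigma(i)}$. Let $E$ and
$O$ be the sums of $y_\sigma$ over the even and the odd permutations
respectively. Expanding,
\begin{align*}
0&=(X^*_{11}X^*_{22}-X^*_{12}X^*_{21})/x_{33}\\
&=x_{11}x_{22}x_{33}-x_{12}x_{21}x_{33}
  +x_{13}x_{22}x_{31}+x_{11}x_{23}x_{32}\\
&\qquad-x_{13}x_{21}x_{32}-x_{12}x_{23}x_{31}\\
&=2(y_{\mathrm{id}}-y_{(12)})-(E-O).
\end{align*}
An even $\sigma$ and an odd $\tau$ differ by a transposition, so a
relabelling of rows and columns turns them into $\mathrm{id}$ and $(12)$.
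This relabelling preserves the parity of every permutation. Therefore
$2(y_\sigma-y_\tau)=E-O$ for all nine such pairs. Adding the nine equations
gives $6(E-O)=9(E-O)$. So $E=O$, and $y_{\mathrm{id}}=y_{(12)}$.
\end{proof}

\begin{lemma}\label{rigid}
Let $A=\{a_1,a_2,a_3\}$ and $B=\{b_1,b_2,b_3\}$ be disjoint. There is no
matching function $Z$ on $A\cup B$ with $Z(\emptyset)=0$, with $Z(ab)>0$ for
all $a\in A$ and $b\in B$, and with
\begin{equation}\label{tight}
Z(aa')Z(bb')=Z(ab)Z(a'b')+Z(ab')Z(a'b)
\end{equation}
for all distinct $a,a'\in A$ and all distinct $b,b'\in B$.
\end{lemma}
\begin{proof}
Suppose that a weighted graph $G$ gives such a function. Assign a separate
variable to each edge, so that $Z(S)$ and $K(j,k)$ become polynomials with
non-negative coefficients. If such a polynomial vanishes at one positive
point then it is the zero polynomial. In particular $Z(\emptyset)$ is the
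zero polynomial, and each $Z(ab)$ is positive at every positive point.

By Lemma~\ref{switch}, $D_Z=2K$ at every positive point. Take $p=a$ and
$q=a'$. Equation \eqref{tight} says that $D_Z(b,b')=0$ at the given weights.
So $K(b,b')$ is the zero polynomial, and \eqref{tight} holds at every
positive point.

At any positive point put $x_{ij}=Z(a_ib_j)$. By \eqref{tight},
\[ X^*_{ij}=Z(A\setminus\{a_i\})\,Z(B\setminus\{b_j\}), \]
so $X^*$ has rank one. Lemma~\ref{rankone} and \eqref{tight} now give
\[ Z(a_1a_2)Z(b_1b_2)=2\,Z(a_1b_1)Z(a_2b_2). \]
This holds on an open set, so it is an identity of polynomials. The right
side is non-zero, hence so are all four factors. Distinct matchings give
distinct monomials, so every non-zero coefficient of each factor is $1$. In
the lexicographic order, the left side therefore has leading coefficient $1$
and the right side has leading coefficient $2$. This is a contradiction.
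\end{proof}

\section{Application to matchings circuits}

Let $F$ be a weight-function on $J$ and let $*\notin J$. Following
\cite{winding}, define the parity extension $F_\oplus$ on $J\cup\{*\}$ by
\[ F_\oplus(S)=\begin{cases}F(S\setminus\{*\})&\text{if $|S|$ is even,}\\
0&\text{otherwise.}\end{cases} \]
Fugacities are removed by means of $F_\oplus$ in \cite{winding}. We include a
proof of the form we need.

\begin{lemma}\label{parity}
If $F$ has a matchings circuit then $F_\oplus$ is a matching function. If $F$
is approximable then $F_\oplus\in\calC$.
\end{lemma}
\begin{proof}
Call a circuit a parity circuit if its fugacities are zero and its function
is the indicator of the even sets or of the odd sets. With unit weights, a
single vertex with one or two external edges is an odd parity circuit. So is
a triangle with an external edge at each vertex. Joining two parity circuits
along one external edge of each gives a parity circuit. Hence both parities
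are available in every positive arity.

Take a circuit for $F$, with vertex set $V$. Add a parity circuit with
$|V|+1$ external edges. Attach one of these edges to each $v\in V$, give it
the fugacity of $v$ as its weight, and set that fugacity to zero. Label the
remaining external edge $*$. A matching of the old circuit with external
edges $X$ misses a number of vertices congruent to $|V|+|X|$ modulo two. So,
for the right choice of parity, the new circuit has function $F_\oplus$.

Next replace each external edge, of weight $\lambda$ and with end $v$, by a
path $v,v',t$ on two new vertices. Give $vv'$ weight $\lambda$ and $v't$
weight $1$, and make $t$ a terminal. A perfect matching uses $vv'$ exactly
when $t$ has been deleted. After discarding edges of weight zero we obtain
$F_\oplus$ as a matching function.

The second statement follows from Lemma~\ref{inC}, because $F\mapsto
F_\oplus$ is continuous.
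\end{proof}

A \emph{pair function} on $T$ is a weight-function $H$ that is positive on
the sets of size two and zero on all other sets. Having chosen an element
$*\in T$, define $H^-$ on $T\setminus\{*\}$ by
\[ H^-(X)=H(X)+H(X\cup\{*\}). \]
Then $(H^-)_\oplus=H$. The choice of $*$ will not matter.

\begin{lemma}\label{wind}
Let $H$ be a pair function such that
\begin{equation}\label{ptolemy}
H(ik)H(jl)\leq H(ij)H(kl)+H(il)H(jk)
\end{equation}
for all distinct $i,j,k,l$. Then $H$ and $H^-$ are windable.
\end{lemma}
\begin{proof}
Call a triple $(X,Y,M)$ balanced if $|X|=|Y|=2$ and each block of $M$
consists of one element of $X\setminus Y$ and one of $Y\setminus X$. The
exchange in \eqref{w2} is an involution that sends balanced triples to
balanced triples. Set $B=0$ on all other triples.

For a balanced triple with $|X\sd Y|\leq2$, the partition $M$ is determined
by $X$ and $Y$, and we set $B(X,Y,M)=H(X)H(Y)$. Any other balanced triple has
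the form $X=\{i,j\}$, $Y=\{k,l\}$, $M=\{\{i,k\},\{j,l\}\}$, and we set
\[ B(X,Y,M)=\tfrac12\bigl(H(ij)H(kl)+H(il)H(jk)-H(ik)H(jl)\bigr)\geq0. \]
This expression is unchanged by swapping $i$ with $k$, or $j$ with $l$, which
gives \eqref{w2}. The two balanced triples with these $X$ and $Y$ contribute
$H(ij)H(kl)$ in total, which gives \eqref{w1}. So $H$ is windable.

For $X\subseteq T\setminus\{*\}$ let $\tilde X$ be whichever of $X$ and
$X\cup\{*\}$ has even size. Deleting $*$ is a bijection $\tilde M\mapsto M$
from the partitions of $\tilde X\sd\tilde Y$ into pairs to the partitions of
$X\sd Y$ into pairs and at most one singleton. Give $(X,Y,M)$ the value
$B(\tilde X,\tilde Y,\tilde M)$, and give the value zero to partitions with
two or more singletons. These values satisfy \eqref{w1} and \eqref{w2} for
$H^-$.
\end{proof}

The next lemma is a form of the criterion for quadratic polynomials in
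\cite{cosw}.

\begin{lemma}\label{hpp}
Let $H$ be a pair function. If $D_H$ is positive semidefinite for some choice
of $p,q$, then $H^-$ has the half-plane property.
\end{lemma}
\begin{proof}
Let $h(z)=\sum_{\{i,j\}}H(ij)z_iz_j$. With $j,k$ ranging over
$T\setminus\{p,q\}$, put
\[ L_1=H(pq)z_p+\sum_jH(qj)z_j,\qquad L_2=H(pq)z_q+\sum_jH(pj)z_j. \]
Then
\[ 2H(pq)h(z)=2L_1L_2-\sum_{j,k}D_H(j,k)z_jz_k. \]
So $h\leq0$ on the real hyperplane $L_1=0$. In particular $h$ is not positive
definite on any two-dimensional real subspace.

Suppose that $h(x+\mathrm iy)=0$, where $x,y$ are real and $x$ has positive
entries. Then $h(y)=h(x)>0$, and $x,y$ are orthogonal for the bilinear form
of $h$. Thus $x$ and $y$ span a plane on which $h$ is positive definite, a
contradiction. Setting $z_*=1$ in $h$ gives the polynomial of $H^-$.
\end{proof}

For $m\geq3$ take disjoint sets $A$ and $B$ of size $m$, and define a pair
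function $H_m$ on $A\cup B$ by
\[ H_m(ij)=\begin{cases}2&\text{if $i,j\in B$,}\\
1&\text{otherwise.}\end{cases} \]
For four elements of which exactly two lie in $B$, the three products in
\eqref{ptolemy} are $2,1,1$ in some order. For any other four elements the
three products are equal. By Lemma~\ref{wind}, $H_m^-$ is windable.

If $p,q\in A$, then the diagonal entries of $D_{H_m}$ are $2$. The entries
indexed by two distinct elements of $B$ are $0$, and all other entries are
$1$.

\begin{theorem}\label{five}
The function $H_3^-$ has arity five, is windable and has the half-plane
property, but it has no matchings circuit.
\end{theorem}
\begin{proof}
For $p,q\in A$, the matrix $D_{H_3}$ is $2I$ plus the adjacency matrix of a
star with three leaves. Its least eigenvalue is $2-\sqrt3>0$, so
Lemma~\ref{hpp} gives the half-plane property.

If $H_3^-$ had a matchings circuit, then $H_3$ would be a matching function
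by Lemma~\ref{parity}. But $H_3$ vanishes at $\emptyset$, is positive on
pairs, and satisfies \eqref{tight}, which reads $1\cdot2=1+1$. This
contradicts Lemma~\ref{rigid}.
\end{proof}

\begin{theorem}\label{seven}
The function $H_4^-$ has arity seven and is windable, but it is not
approximable.
\end{theorem}
\begin{proof}
Take $p,q\in A$. Let $x$ be $1$ on the other two elements of $A$ and $-1$ on
$B$. The matrix $C=xx^{\mathsf T}$ is copositive, and the left side of
\eqref{copos} is
\[ x^{\mathsf T}D_{H_4}x=6+8-16<0. \]
So $H_4\notin\calC$, and Lemma~\ref{parity} applies.
\end{proof}

\begin{theorem}\label{eleven}
There is a windable function of arity eleven that has the half-plane property
and is not approximable.
\end{theorem}
\begin{proof}
Let $Q$ be the adjacency matrix of the Petersen graph. This graph has ten
vertices, fifteen edges and girth five, and the least eigenvalue of $Q$ is
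$-2$. Let $T$ consist of its vertices and two further elements $p,q$. Define
a pair function by
\[ H(ij)=\begin{cases}
1&\text{if $\{i,j\}$ contains $p$ or $q$,}\\
5/4&\text{if $ij$ is an edge,}\\
2&\text{otherwise.}\end{cases} \]

We check \eqref{ptolemy}. If the four elements include $p$ or $q$, then all
three products lie in $[1,2]$. Otherwise each product is $25/16$, $5/2$ or
$4$. At most one of them is $25/16$, because there is no cycle of length
four. So the right side is at least $25/16+5/2>4$. By Lemma~\ref{wind}, $H^-$
is windable.

We have $D_H=2I+\frac34Q$, which has least eigenvalue $1/2$. By
Lemma~\ref{hpp}, $H^-$ has the half-plane property.

Since the graph has no triangle, the theorem of Motzkin and Straus \cite{ms}
gives $x^{\mathsf T}Qx\leq\frac12(\sum_jx_j)^2$ for all non-negative $x$. So
the matrix with entries $C_{jk}=1-2Q_{jk}$ is copositive. For this matrix the
left side of \eqref{copos} is
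\[ 10\cdot2-30\cdot\tfrac34<0. \]
Hence $H\notin\calC$, and $H^-$ is not approximable by Lemma~\ref{parity}.
\end{proof}

A \emph{pinning} of a weight-function $H$ on $T$ is a function
$X\mapsto H(X\cup R)$ on the subsets of $I$, where $I$ and $R$ are disjoint
subsets of $T$.

\begin{theorem}\label{local}
For every $k\geq2$ there is a windable function that is not approximable,
although each of its pinnings of arity at most $k$ has a matchings circuit.
\end{theorem}
\begin{proof}
Put $t=1-1/k^2$ and $m=2k^2$. Take disjoint sets $A$ and $B$ of sizes $m+2$
and $m$. Let $H$ be the pair function with value $t$ on the pairs that meet
both sets and value $1$ on the other pairs. Since $2t^2\geq9/8$, inequality
\eqref{ptolemy} holds and $H$ is windable.

Take $p,q\in A$, and let $x$ be $t$ on the rest of $A$ and $-1$ on $B$. Then
\begin{align*}
x^{\mathsf T}D_Hx&=t^2(m^2+m)-2t^2m^2+(2t^2-1)m^2+m\\
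&=m(1+t^2)-m^2(1-t^2)<0.
\end{align*}
The function $H_\oplus$ agrees with $H$ on the subsets of $A\cup B$.
Extending $x$ by $x_*=0$ and taking $C=xx^{\mathsf T}$ shows that
$H_\oplus\notin\calC$. By Lemma~\ref{parity}, $H$ is not approximable.

Consider a pinning with $|I|\leq k$. If $R\neq\emptyset$, the pinning
vanishes on sets of size at least two. A single vertex, with a suitable
fugacity and suitably weighted external edges, is then a circuit for it.

Suppose that $R=\emptyset$. Let $U$ consist of the singletons of $I$ and the
pairs in $I$ that meet both $A$ and $B$. For $i\in I$ define a probability
vector $\rho_i$ on $U$ by giving mass $1/k$ to each pair in $U$ containing
$i$, and the remaining mass to $\{i\}$. Build a circuit with zero fugacities
as follows. For each $i\in I$ take an edge $ii'$ of weight $1$, with an
external edge of weight $1$ at $i$. For each $u\in U$ take an edge $uu'$ of
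weight $1$. Join $i'$ to $u$ with weight $\rho_i(u)$. Finally add two
vertices $s,s'$, and join every $u'$ to $s$ with weight $1$ and to $s'$ with
weight $1/2$.

In a perfect matching with external edges $X$, the vertices $i'$ with
$i\in X$ are matched to distinct elements $u$ of $U$. The corresponding
vertices $u'$ are exactly those matched to $s$ and $s'$. So the value is zero
unless $|X|=2$, and for $X=\{i,j\}$ it is
\[ \sum_{u\neq v}\rho_i(u)\rho_j(v)=1-\sum_u\rho_i(u)\rho_j(u)=H(ij).
\qedhere \]
\end{proof}

\end{document}
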